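\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbf P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Tact}{\operatorname{Tact}}
\newcommand{\sq}{\operatorname{sq}}
\numberwithin{equation}{section}

\title[Flag degenerations of tangent quadrics]
{Flag degenerations and real tangent quadrics in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finitely many smooth quadrics in \(\PP^n\) are tangent to \(n(n+3)/2\)
general quadrics.  For \(n=2\) all \(3264\) can be real, and the same is
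conjectured for the \(666841088\) solutions when \(n=3\).  We prove an
asymptotic form of full reality.  With \(D=n(n+1)/2\), both the complex count
and the maximal real count lie between \(4^Dn!\,(D-n)!\) and
\(4^Dn!\,(D+n)!\).  Their logarithms are therefore asymptotic to
\(n^2\log n\) and differ by at most \(4n\log n\).  We also prove an exact
result in every dimension: the conics in \(\PP^n\) tangent to \(n+1\)
hyperplanes and to \(2n-2\) hypersurfaces of arbitrary degrees can all be
real.  Both constructions degenerate the tangency conditions to flags, and
neither uses machine computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ronga, Tognoli, and Vust answered a question of Fulton \cite{Fulton} by
proving that the \(3264\) conics tangent to five conics can all be real
\cite{RTV}.  Brysiewicz, Fevola, and Sturmfels conjectured the same for
Schubert's \(666841088\) quadric surfaces tangent to nine quadrics
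\cite[Conjecture~6.1]{BFS}.  Our first result treats this problem in all
dimensions at once.  It shows that the logarithms of the maximal real count
and of the complex count have the same first two asymptotic terms.

The planar theorem can be proved by degenerating each conic to a flag, so that
tangency becomes incidence with a point or tangency to a line
\cite{RTV,SottileReal}.  The resulting point--line problems must be made real
simultaneously, and this can fail in closely related situations.  Of the
\(184\) circles tangent to three conics, three flags give \(136\) real ones
\cite{BLOS}.  Brysiewicz found \(144\) \cite{Brysiewicz}, and Liu, Liu, Xu,
and Yang obtained \(160\) from a splitting theorem for two flags \cite{LLXY}.
In \(\PP^3\), nine flags lead to \(3^9\) problems of \(55\) kinds.  Fully real
instances of \(46\) kinds are certified in \cite{BFS}, one kind at a time.  In
\(\PP^n\) there are \(n^{n(n+3)/2}\) problems to control.

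We place \(2n\) of the flags in \(n\) nearly coincident pairs.  This creates
many solutions that are themselves close to flags.  Near such a solution every
tangency equation factors into two perturbations of a Schubert condition, and
the close pairs supply the signs that make both factors real.  The count is
thereby transferred to real Schubert calculus on the flag variety.

Throughout the paper \(n\geq2\), and
\[
        D=\frac{n(n+1)}2,\qquad N=D+n.
\]
These are the dimensions of the flag variety and of the space of quadrics of
\(\PP^n\).  Let \(M_{\CC}(n)\) be the number of smooth quadrics tangent to
\(N\) general quadrics.  Let \(M_{\RR}(n)\) be the largest number of real
ones that occurs for a general real \(N\)-tuple, in the sense of Section
\ref{sec:complete}.

\subsection{Main results}

\begin{theorem}\label{thm:quadrics}
For every \(n\geq2\),
\[
 4^D\,n!\,(D-n)!\ \leq\ M_{\RR}(n)\ \leq\ M_{\CC}(n)\ \leq\ 4^D\,n!\,(D+n)!.
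\]
Consequently \(M_{\RR}(n)\geq n^{-4n}M_{\CC}(n)\), and each of
\(\log M_{\RR}(n)\) and \(\log M_{\CC}(n)\) equals
\[
        D\log D+(\log4-1)D+O(n\log n).
\]
In particular, \(M_{\RR}(n)=M_{\CC}(n)^{1-O(1/n)}\).
\end{theorem}

The B\'ezout number of the problem is \((2D)^N\), whose logarithm has second
term \(D\log2\).  The real count thus attains the second term that remains
after the excess intersection has been removed.

One step of the proof is a splitting theorem for arbitrary real flags in any
dimension, Theorem \ref{thm:splitting}.  For \(n=3\) it justifies the passage
from flags to quadrics proposed in \cite[Section~6]{BFS}.

Our second result is exact.  Conics in \(\PP^n\) form a family of dimension
\(3n-1\).  Brugall\'e and Puignau proved that the conics meeting given linear
subspaces can all be real, and they pointed to tangency conditions as a
further problem \cite{BP}.  We solve it for hypersurface tangencies whenever
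at least \(n+1\) of the hypersurfaces are hyperplanes.

Let \(Z\subset\PP^n\) be a hypersurface or a linear subspace of codimension
two.  A conic \emph{touches} \(Z\) if it is tangent to \(Z\) in the first case
and meets \(Z\) in the second.  Put \(e(Z)=2d(2d-1)\) for a hypersurface of
degree \(d\geq1\), and \(e(Z)=4\) for a subspace of codimension two.  Let
\(\gamma_n=\frac1n\binom{2n-2}{n-1}\) be the degree of the Grassmannian of
lines in \(\PP^n\).

\begin{theorem}\label{thm:conics}
For \(1\leq m\leq2n-2\), prescribe whether \(Z_m\) is a linear subspace of
codimension two or a hypersurface of a given degree.  Then \(n+1\) general
hyperplanes and general \(Z_1,\ldots,Z_{2n-2}\) are touched by exactly
\[
        2^{-n}\gamma_n\prod_{m=1}^{2n-2}e(Z_m)
\]
smooth conics.  There is a nonempty Euclidean open set of real data for which
all these conics are real.
\end{theorem}

For example, the \(5184\) space conics tangent to four planes and four
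quadrics can all be real.  So can the \(2^{n-2}\gamma_n\) conics tangent to
\(3n-1\) hyperplanes in \(\PP^n\).

Both proofs use Sottile's Schubert induction \cite{SottileFlags}.  In Theorem
\ref{thm:conics} its steps have multiplicities two and four, so the bound by
chains of odd multiplicity in that paper gives nothing.  We choose the signs
of each new condition so that every multiple point splits into real points.
The device of doubling a Schubert condition with a thin quadric appears in the
work of Sottile and Theobald on tangent flats \cite{ST}.  There the thin
quadrics are the given data, whereas in Section \ref{sec:pairs} the thin
quadric is the unknown.

\subsection{Outline of the paper}

Section \ref{sec:complete} bounds the complex count, and Section
\ref{sec:degeneration} proves the splitting theorem.  Section \ref{sec:pairs}
constructs the chamber of Theorem \ref{thm:quadrics}.  Theorem
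\ref{thm:conics} is proved in Section \ref{sec:conics}, which can be read
independently.  We do not prove that \(M_{\RR}(n)=M_{\CC}(n)\) for any
\(n\geq3\).  In particular, the conjecture of \cite{BFS} remains open, as does
the maximal number of real circles tangent to three conics.

\section{Complete quadrics and the complex count}\label{sec:complete}

We identify quadrics with symmetric matrices of size \(n+1\), up to scale.
Two smooth quadrics \(C\) and \(Q\) are tangent when
\[
        \Tact_Q(C)=\Disc_\lambda\det(C+\lambda Q)
\]
vanishes.  A solution of a square system of equations is \emph{simple} if the
Jacobian is invertible there.  Simple real solutions persist under small real
perturbations of the system.

The space \(X\) of complete quadrics is the closure of the image of the smooth
quadrics under \(C\mapsto(C,\wedge^2C,\ldots,\wedge^nC)\).  Let
\(\mu_1,\ldots,\mu_n\) be the hyperplane classes of the factors, and let \(L\)
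be the very ample line bundle with class \(\mu_1+\cdots+\mu_n\).  Write
\(\alpha_k=e_{k-1}-e_k\), \(1\leq k\leq n\), for the simple roots of
\(\operatorname{SL}_{n+1}\), and \(\rho\) for half the sum of the positive
roots.  We use two results of De Concini and Procesi.

First, the closure in \(X\) of the divisor of quadrics tangent to a smooth
quadric has class \(2(\mu_1+\cdots+\mu_n)\) and contains no
\(\operatorname{SL}_{n+1}\)-orbit \cite[Section~10]{DP}.  Apply Kleiman's
transversality theorem to each of the finitely many orbits.  It gives a
Zariski-open set of \(N\)-tuples with exactly
\begin{equation}\label{eq:complex-count}
        M_{\CC}(n)=2^N\,c_1(L)^N
\end{equation}
smooth tangent quadrics, all simple.  We call these tuples \emph{general}.
They are Euclidean dense among the real tuples.

Second, by \cite[Theorem~8.3]{DP}, the space \(H^0(X,L^m)\) is the
multiplicity-free sum of the duals of the irreducible modules \(V_\nu\), where
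\(\nu\) runs over the dominant weights of the form
\begin{equation}\label{eq:weights}
 \nu=2m\rho-2\sum_{k=1}^nt_k\alpha_k,\qquad t_k\in\mathbb Z_{\geq0}.
\end{equation}

\begin{proposition}\label{prop:upper}
We have \(M_{\CC}(n)\leq4^D\,n!\,N!\).
\end{proposition}

\begin{proof}
The positive roots are \(e_i-e_j\), \(0\leq i<j\leq n\), and
\(\langle\rho,e_i-e_j\rangle=j-i\).  The \(i\)-th coordinate of
\(\sum_{\alpha>0}\alpha/\langle\rho,\alpha\rangle\) is
\(\sum_{a=1}^{n-i}1/a-\sum_{a=1}^{i}1/a\).  Hence
\[
 \eta_k:=\sum_{\alpha>0}
 \frac{\langle\alpha_k,\alpha\rangle}{\langle\rho,\alpha\rangle}
 =\frac1k+\frac1{n+1-k},
 \qquad
 \prod_{k=1}^n\eta_k=\frac{(n+1)^n}{(n!)^2}.
\]
For a dominant weight \eqref{eq:weights}, Weyl's formula reads
\[
 \dim V_\nu=(2m+1)^D\prod_{\alpha>0}
 \left(1-\frac2{2m+1}\sum_kt_k
 \frac{\langle\alpha_k,\alpha\rangle}{\langle\rho,\alpha\rangle}\right).
\]
Every factor is positive.  Using \(1-x\leq e^{-x}\) and then summing over all
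\(t\in\mathbb Z_{\geq0}^n\), we obtain
\[
 h^0(X,L^m)\leq(2m+1)^D\prod_{k=1}^n
 \bigl(1-e^{-2\eta_k/(2m+1)}\bigr)^{-1}.
\]
As \(m\to\infty\), the left side is asymptotic to \(c_1(L)^Nm^N/N!\), and the
right side is asymptotic to \(2^Dm^N/\prod_k\eta_k\).  Thus
\eqref{eq:complex-count} gives
\[
 M_{\CC}(n)\leq4^D\,n!\,N!\cdot\frac{2^n\,n!}{(n+1)^n}.
\]
The last fraction is at most one by the inequality of arithmetic and geometric
means.
\end{proof}

\section{Flag degenerations}\label{sec:degeneration}

In this section we pass from flags to smooth quadrics.  For \(n=3\), the
limiting form of the tact equation is computed in \cite[Section~2]{BFS}.  As
in \cite[Theorem~3.3]{LLXY}, reality is decided by the next term.  We shall
see that a smoothing with alternating signs always makes that term favorable.

A real flag \(F\) will be given by a basis \(v_0,\ldots,v_n\) of
\(\RR^{n+1}\), with \(F_k=\langle v_0,\ldots,v_{k-1}\rangle\).  Put
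\[
 \Delta_k(C,F)=\det\bigl(C(v_a,v_b)\bigr)_{0\leq a,b<k},
 \qquad\Delta_0=1.
\]
For \(1\leq k\leq n\), the equation \(\Delta_k=0\) expresses tangency to
\(\PP(F_k)\).  The quadric is smooth when \(\Delta_{n+1}\neq0\).  In the same
basis, define
\[
 Q_{F,\varepsilon}=\operatorname{diag}(q_0,\ldots,q_n),
 \qquad q_j=(-1)^j\varepsilon^{2(n-j)}.
\]

\begin{definition}\label{def:transverse}
Let \(F^1,\ldots,F^N\) be real flags, and let
\(\kappa:\{1,\ldots,N\}\to\{1,\ldots,n\}\).  A smooth quadric \(C\) is a
\emph{transverse solution of type \(\kappa\)} if it is a simple solution of
the equations \(\Delta_{\kappa(i)}(C,F^i)=0\), and
\(\Delta_k(C,F^i)\neq0\) whenever \(k\neq\kappa(i)\).
\end{definition}

\begin{theorem}\label{thm:splitting}
Let \(C_0\) be a real transverse solution.  For all sufficiently small
\(\varepsilon>0\), the equations
\[
        \Tact_{Q_{F^i,\varepsilon}}(C)=0,\qquad1\leq i\leq N,
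\]
have \(2^N\) distinct simple real solutions that tend to \(C_0\) as
\(\varepsilon\to0\).
\end{theorem}

\begin{proof}
Work in an affine chart about \(C_0\).  Fix \(i\), put \(k=\kappa(i)\), and
omit \(F^i\) from the notation.  The Schur complement of \(C_0|_{F_{k-1}}\) in
\(C_0|_{F_{k+1}}\) is an invertible symmetric matrix of size two whose first
diagonal entry is zero.  Its determinant is negative, so
\begin{equation}\label{eq:sign}
        \Delta_{k-1}(C_0)\Delta_{k+1}(C_0)<0.
\end{equation}

If \(C_I\) denotes the principal minor indexed by \(I\subset\{0,\ldots,n\}\),
then
\begin{equation}\label{eq:expansion}
 \det(C+\lambda Q_{F,\varepsilon})=\sum_IC_I\prod_{j\notin I}\lambda q_j.
\end{equation}
Substitute \(\lambda=\varepsilon^{-2(n-k)-1}z\), so that
\(\lambda q_j=(-1)^j\varepsilon^{2(k-j)-1}z\), and divide by
\(\prod_{j\geq k}\lambda q_j\).  Each \(j\) in the symmetric difference of
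\(I\) and \(\{0,\ldots,k-1\}\) contributes \(|2(k-j)-1|\) to the order in
\(\varepsilon\).  The result is therefore
\begin{equation}\label{eq:local}
 f_i(C,z,\varepsilon)=\Delta_k+(-1)^{k-1}\varepsilon
 \bigl(\Delta_{k-1}z-\Delta_{k+1}z^{-1}\bigr)+O(\varepsilon^2),
\end{equation}
a polynomial in \(C\), \(z^{\pm1}\), and \(\varepsilon\).

Consider the \(2N\) equations
\[
 f_i(C,z_i,\varepsilon)=0,\qquad
 \varepsilon^{-1}\partial_zf_i(C,z_i,\varepsilon)=0
\]
in \((C,z_1,\ldots,z_N)\).  At \(\varepsilon=0\), the \(i\)-th pair becomes
\(\Delta_k=0\) and \(\Delta_{k-1}+\Delta_{k+1}z_i^{-2}=0\).  By
\eqref{eq:sign} and transversality, there are \(2^N\) simple real solutions
over \(C_0\).  The implicit-function theorem continues them to small
\(\varepsilon\).  Along each branch,
\[
 \Delta_k(C)=2(-1)^k\varepsilon\,\Delta_{k-1}(C_0)z_i(0)+O(\varepsilon^2).
\]
Thus \(C\) determines the signs of all the \(z_i\), and the \(2^N\) quadrics
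are distinct.

It remains to show that they are simple solutions of the tact equations.  For
\(m\in\{0,\ldots,n\}\setminus\{k-1,k\}\), substitute \(\lambda=z/q_m\) in
\eqref{eq:expansion} and divide by \(\prod_{j>m}\lambda q_j\).  This gives
\(\Delta_mz+\Delta_{m+1}+O(\varepsilon^2)\), with
\(\Delta_m\Delta_{m+1}\neq0\).  We obtain \(n-1\) simple roots \(\lambda\),
whose orders in \(\varepsilon\) differ from each other and from that of the
double root.  So the pencil determinant has one double root and no other
multiple root.  Locally its discriminant is a unit times the critical value of
\(f_i\) at the critical point near \(z_i\).  The differential of that critical
value is \(\partial_Cf_i=d\Delta_k+O(\varepsilon)\).  These \(N\)
differentials are independent for small \(\varepsilon\).
\end{proof}

\begin{corollary}\label{cor:splitting}
If \(N\) real flags have \(R\) distinct real transverse solutions, of
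arbitrary types, then \(M_{\RR}(n)\geq2^NR\).
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:splitting} in disjoint neighborhoods of the \(R\)
solutions, with one value of \(\varepsilon\).  The resulting simple real
solutions are smooth quadrics, and they persist for a nearby general real
tuple.
\end{proof}

\section{The paired-flag chamber}\label{sec:pairs}

We now construct flags with many real transverse solutions.  Let \(Y\) be the
variety of complete flags of linear forms on \(\CC^{n+1}\).  If \(K\in Y\) is
given by a basis \(\ell_0,\ldots,\ell_n\), put
\[
        A_k(K,F)=\det\bigl(\ell_a(v_b)\bigr)_{0\leq a,b<k}.
\]
Thus \(A_0=1\) and \(A_{n+1}\neq0\).  For \(1\leq k\leq n\), the equation
\(A_k(\,\cdot\,,F)=0\) defines a Schubert divisor, whose class we denote by
\(\omega_k\).

For a single \(\kappa\), the reality assertion in the next lemma is due to
Sottile \cite[Section~2]{SottileFlags}.  We repeat his induction to show that
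one choice of flags serves for all \(\kappa\).

\begin{lemma}\label{lem:schubert}
There are real flags \(F^1,\ldots,F^D\) such that, for every
\(\kappa:\{1,\ldots,D\}\to\{1,\ldots,n\}\), the system
\begin{equation}\label{eq:schubert}
        A_{\kappa(i)}(K,F^i)=0,\qquad1\leq i\leq D,
\end{equation}
has \(\int_Y\prod_i\omega_{\kappa(i)}\) simple real solutions at which
\(A_k(K,F^i)\neq0\) for all \(i\) and all \(k\neq\kappa(i)\).
\end{lemma}

\begin{proof}
For a permutation \(w\) of \(\{0,\ldots,n\}\), let \(Y_w\) be the Schubert
cell of flags with a basis in which the first nonzero coordinate of \(\ell_a\)
has index \(w(a)\).  We choose the flags successively.  The inductive
assertion is that, for every cell of dimension \(m\) and every \(\kappa\), the
first \(m\) equations have at least
\(\int_{\overline{Y_w}}\prod_{i\leq m}\omega_{\kappa(i)}\) simple real
solutions on \(Y_w\).  This is clear for \(m=0\).

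Take a real flag with no vanishing Pl\"ucker coordinate, and let \(F(t)\) be
its image under \(\operatorname{diag}(1,t,\ldots,t^n)\).  By the Cauchy--Binet
formula, \(A_k(K,F(t))\) is a linear combination of the Pl\"ucker coordinates
\(p_I(K)\), and the coefficient of \(p_I\) has order \(\sum_{a\in I}a\) in
\(t\).  Among the coordinates not identically zero on \(Y_w\), this order is
smallest exactly for \(I_0=\{w(0),\ldots,w(k-1)\}\).  After rescaling, the
equation therefore tends to \(p_{I_0}\) on \(\overline{Y_w}\) as \(t\to0\).

By the Monk--Chevalley formula, the divisor of \(p_{I_0}\) on
\(\overline{Y_w}\) is a sum of Schubert varieties \(\overline{Y_v}\), each
with multiplicity one.  The variety \(\overline{Y_w}\) is smooth along each
such cell \(Y_v\), since it is normal and \(Y_v\) is a Borel orbit of
codimension one.  A simple real solution of the first \(m-1\) equations on
\(Y_v\) is thus a simple solution on \(\overline{Y_w}\) after adjoining
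\(p_{I_0}=0\).  It persists for small \(t>0\).  It also leaves \(Y_v\): it is
isolated there, and at this point \(A_k(\,\cdot\,,F(t))\) is a nonzero
polynomial in \(t\).  The new solution therefore lies in \(Y_w\), and summing
over \(v\) gives the required number.  There are finitely many cells, types,
and solutions, so we may take \(F^m=F(t)\) with a single small \(t\).

The assertion for \(m=D\) is open in the flags, so we may take them to be
general.  By Kleiman's theorem, no \(D+1\) of the divisors then meet as in the
excluded case.  Indeed, \(A_{\kappa(i)}=A_k=0\) has codimension two for
\(k\neq\kappa(i)\), and the other \(D-1\) divisors are general translates.
\end{proof}

Call \(\kappa\) \emph{admissible} if its restriction to \(\{1,\ldots,n\}\) is
a permutation.  We extend an admissible \(\kappa\) to \(\{1,\ldots,N\}\) by
\(\kappa(D+i)=\kappa(i)\).

For \(1\leq i\leq n\), let \(F^{D+i}=F^i(\delta)\) be obtained by replacing
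each basis vector \(v_b\) of \(F^i\) with \(v_b+\delta\dot v_b\).  We choose
the real vectors \(\dot v_b\) so that
\begin{equation}\label{eq:direction}
 \partial_\delta A_{\kappa(i)}(K,F^i(\delta))\big|_{\delta=0}\neq0
\end{equation}
for all admissible \(\kappa\) and all solutions \(K\) supplied by Lemma
\ref{lem:schubert}.  This is possible because there are finitely many
conditions, and each left side is a nonzero linear function of the
\(\dot v_b\).  Indeed, one cofactor of the determinant is
\(A_{\kappa(i)-1}(K,F^i)\neq0\).

\begin{theorem}\label{thm:pairs}
For all sufficiently small \(\delta>0\), the flags \(F^1,\ldots,F^N\) have at
least
\[
 2^{D-n}\,n!\int_Y\omega_1\cdots\omega_n(\omega_1+\cdots+\omega_n)^{D-n}
\]
distinct real transverse solutions.
\end{theorem}

\begin{proof}
Fix an admissible \(\kappa\) and one of the real solutions \(K^0\) of
\eqref{eq:schubert}, with real basis \(\ell^0_0,\ldots,\ell^0_n\).  We
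construct \(2^{D-n}\) transverse solutions from this pair.

The forms \(\ell_a=\ell^0_a+\sum_{b>a}u_{ab}\ell^0_b\) give coordinates
\(u\in\RR^D\) on \(Y(\RR)\) near \(K^0\).  For \(s\in\RR^n\), put
\[
 C(u,s)=\sum_{a=0}^nc_a\ell_a^2,
 \qquad c_a=(-1)^a(s_1\cdots s_a)^2,\qquad c_0=1.
\]
Where no \(s_k\) vanishes, this quadric is smooth.  Completing squares
recovers \(u\) and the \(s_k^2\) as rational functions of \(C\), so \((u,s)\)
are local coordinates on the space of quadrics there.

For any flag \(F\), the Cauchy--Binet formula gives
\[
 \Delta_k(C,F)=\sum_{|I|=k}\Bigl(\prod_{a\in I}c_a\Bigr)
 \det\bigl(\ell_a(v_b)\bigr)_{a\in I,\ b<k}^2.
\]
Divide by \(c_0\cdots c_{k-1}\).  The term with \(I=\{0,\ldots,k-1\}\) becomes
\(A_k^2\).  The term with \(I=\{0,\ldots,k-2,k\}\) becomes \(-s_k^2B_k^2\),
where \(B_k\) is the corresponding determinant.  Every other term is divisible
by \(s_k^2s_j^2\) for some \(j\).  Hence
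\begin{equation}\label{eq:thin}
 \Delta_k(C,F)=c_0\cdots c_{k-1}
 \Bigl(A_k^2-s_k^2\bigl(B_k^2+O(|s|^2)\bigr)\Bigr).
\end{equation}

Let \(F=F^i\) and \(k=\kappa(i)\), and evaluate at \(u=0\), \(\delta=0\).
Since \(A_{k+1}\neq0\), the forms \(\ell_0,\ldots,\ell_k\) span the dual of
\(F_k\).  Since \(A_{k-1}\neq0\) and \(A_k=0\), the restriction of
\(\ell_{k-1}\) to \(F_k\) is a combination of those of
\(\ell_0,\ldots,\ell_{k-2}\).  Thus \(B_k\neq0\).  The coefficient
\(B_k^2+O(|s|^2)\) in \eqref{eq:thin} therefore has a positive analytic square
root \(\beta_i(u,s,\delta)\) near the origin.  Writing
\(a_i=A_{\kappa(i)}(K,F^i)\), we obtain
\begin{equation}\label{eq:factorization}
 \Delta_k(C,F^i)=c_0\cdots c_{k-1}(a_i-s_k\beta_i)(a_i+s_k\beta_i).
\end{equation}

Put \(\sigma_i=1\) and \(\sigma_{D+i}=-1\) for \(1\leq i\leq n\), and choose
\(\sigma_i\in\{\pm1\}\) arbitrarily for \(n<i\leq D\).  Consider the system
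\begin{equation}\label{eq:sheets}
        a_i=\sigma_i\,s_{\kappa(i)}\,\beta_i,\qquad1\leq i\leq N.
\end{equation}
At \(\delta=0\), it has the solution \((u,s)=(0,0)\).  For \(i\leq n\), rows
\(i\) and \(D+i\) of its Jacobian differ by \(2\beta_i\,ds_{\kappa(i)}\).  By
admissibility these differences span \(ds_1,\ldots,ds_n\).  Modulo this span,
the first \(D\) rows are the independent differentials of
\eqref{eq:schubert}.  The Jacobian is therefore invertible, and we obtain a
real analytic solution \((u(\delta),s(\delta))\).

Subtracting the two equations of a pair and differentiating at \(\delta=0\)
gives
\[
 2\beta_i\,s_{\kappa(i)}'(0)
 =-\partial_\delta A_{\kappa(i)}(K^0,F^i(\delta))\big|_{\delta=0}.
\]
By \eqref{eq:direction}, no \(s_k(\delta)\) vanishes for small \(\delta>0\).
The quadric is then smooth, and the second factor in
\eqref{eq:factorization} equals \(2\sigma_is_{\kappa(i)}\beta_i\neq0\), where
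``second'' means the one not set to zero in \eqref{eq:sheets}.  So it is a
simple solution of the equations \(\Delta_{\kappa(i)}=0\).  For
\(k\neq\kappa(i)\), formula \eqref{eq:thin} and Lemma \ref{lem:schubert} give
\(\Delta_k\neq0\).  The solution is thus transverse.

We check that these quadrics are distinct.  A transverse solution determines
its type \(\kappa\).  As \(\delta\to0\), the point \([\wedge^kC]\) tends to
\([(\ell^0_0\wedge\cdots\wedge\ell^0_{k-1})^2]\), so different \(K^0\) give
different quadrics for small \(\delta\).  For fixed \(\kappa\) and \(K^0\),
the quadric determines \(u\), hence the signs of all \(a_i\).  The first \(n\)
equations \eqref{eq:sheets} then determine the signs of the \(s_k\), and the
others determine \(\sigma\).

Finally, the sum of \(\prod_{i\leq D}\omega_{\kappa(i)}\) over the admissible
\(\kappa\) is \(n!\,\omega_1\cdots\omega_n(\omega_1+\cdots+\omega_n)^{D-n}\).
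\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadrics}]
The Borel--Weil theorem and Weyl's formula give the degree formula
\[
 \int_Y(x_1\omega_1+\cdots+x_n\omega_n)^D=D!\,P(x),
 \qquad
 P(x)=\prod_{1\leq a\leq b\leq n}\frac{x_a+\cdots+x_b}{b-a+1}.
\]
Differentiating once in each variable, we find
\[
 \int_Y\omega_1\cdots\omega_n(\omega_1+\cdots+\omega_n)^{D-n}
 =(D-n)!\,(\partial_1\cdots\partial_nP)(1,\ldots,1).
\]
The polynomial \(P\) has nonnegative coefficients and is divisible by
\(x_1\cdots x_n\).  The displayed derivative is therefore at least
\(P(1,\ldots,1)=1\).  Theorem \ref{thm:pairs} and Corollary
\ref{cor:splitting} now give
\[
        M_{\RR}(n)\geq2^N2^{D-n}\,n!\,(D-n)!=4^D\,n!\,(D-n)!.
\]
The upper bound is Proposition \ref{prop:upper}.  The ratio of the two bounds
is a product of \(2n\) integers with mean \(D+\frac12\leq n^2\), so it is at
most \(n^{4n}\).  Stirling's formula gives the remaining assertions.
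\end{proof}

\section{Conics inscribed in a simplex}\label{sec:conics}

We turn to Theorem \ref{thm:conics}.  Take the \(n+1\) hyperplanes as
coordinate hyperplanes, and call a smooth conic \emph{inscribed} if it is
tangent to all of them.  Here a conic contained in a hyperplane counts as
tangent to it.  Let \(\sq:\PP^n\to\PP^n\) be the morphism that squares every
coordinate.  An inscribed conic has a parametrization
\([s_0^2:\cdots:s_n^2]\) with linear forms \(s_a(u,v)\).  It is therefore the
image under \(\sq\) of the line \([s_0:\cdots:s_n]\).  Squares of lines are
studied in \cite[Section~4]{DGK}.

Let \(G\) be the Grassmannian of lines, and let \(G^\circ\) be the open set on
which any two of the \(s_a\) are independent.  For \(\ell\in G^\circ\), the
\(s_a^2\) span all binary quadrics, so \(\sq\) maps \(\ell\) isomorphically
onto a smooth conic.  The lines with the same image are obtained by changing
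the signs of coordinates.  There are exactly \(2^n\) of them.  Indeed, a sign
change preserving \(\ell\) fixes the \(n+1\geq3\) zeros of the \(s_a\), hence
fixes \(\ell\) pointwise, and so is trivial on \(\PP^n\).

We record contact points as part of a solution.  For \(\ell\in G\) and
\(\tau\in\ell\), the two \emph{marked equations} of \(Z\) are as follows.  If
\(Z=\{x=y=0\}\) has codimension two, they require \(x\circ\sq\) and
\(y\circ\sq\) to vanish at \(\tau\).  If \(Z=\{\Phi=0\}\) is a hypersurface,
they require \(\Phi\circ\sq|_\ell\) and its derivative to vanish at \(\tau\).
A \emph{marked solution} is a tuple \((\ell,\tau_1,\ldots,\tau_{2n-2})\) in
which \((\ell,\tau_m)\) satisfies the marked equations of \(Z_m\) for each
\(m\).

\begin{lemma}\label{lem:marked}
For general \(Z_1,\ldots,Z_{2n-2}\), there are at most
\(\gamma_n\prod_me(Z_m)\) marked solutions.  Their lines lie in \(G^\circ\),
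and they map \(2^n\)-to-one onto the inscribed conics touching every \(Z_m\).
\end{lemma}

\begin{proof}
Eliminating \(\tau\) gives either the resultant of two binary quadrics or the
discriminant of a binary form of degree \(2d\).  These are
\(\operatorname{SL}_2\)-invariants of degrees \(8\) and \(4d(2d-1)\) in the
coefficients of the \(s_a\).  In both cases we obtain a section of
\(\mathcal O_G(e(Z))\).

For a fixed \(\ell\in G\), this section is nonzero at \(\ell\) for general
\(Z\).  This follows from Bertini's theorem, since \(\sq|_\ell\) is a
nonconstant morphism.  Thus each of the \(2n-2\) conditions has codimension
one in its own parameter space.  As \(\dim G=2n-2\), general data admit
finitely many solution lines, none of them outside \(G^\circ\).  B\'ezout's
theorem bounds their number by \(\gamma_n\prod_me(Z_m)\).

For a fixed smooth conic, the \(Z\) that touch it at two distinct points have
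codimension at least two.  For subspaces this is immediate.  For hypersurfaces
it holds because forms of degree \(d\) restrict onto all binary forms of
degree \(2d\).  The same dimension count shows that, for general data, each
solution line determines its marks.
\end{proof}

It suffices, then, to construct real data with \(\gamma_n\prod_me(Z_m)\)
simple real marked solutions.  We first do this for flags.  The next lemma
provides the signs.  We call three vectors of \(\RR^2\) a \emph{positive
triple} if they span \(\RR^2\) and satisfy a linear relation with positive
coefficients.

\begin{lemma}\label{lem:signs}
For every integer \(S\), there are vectors \(w_0,\ldots,w_n\in\RR^2\), with
nonzero first coordinates \(h_0,\ldots,h_n\), such that the following hold
whenever \(0\leq i<j\leq n\) and \(i+j=S\).
\begin{enumerate}
\item If \(i+1<j\), then \(h_ih_{i+1}<0\) and \(w_i,w_{i+1},w_j\) is a
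positive triple.
\item If \(j<n\), then \(h_jh_{j+1}<0\) and \(w_i,w_j,w_{j+1}\) is a positive
triple.
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(p(a)=2a\) for \(a\leq S/2\), and \(p(a)=2(S-a)+1\) for \(a>S/2\).  Let
\(w_a\) be the unit vector of argument \(\pi/4+p(a)\varphi\), with \(\varphi\)
slightly larger than \(\pi/2\).  We have
\[
 p(j+1)=2i-1,\qquad p(i)=2i,\qquad p(j)=2i+1,
\]
and \(p(i+1)=2i+2\) if \(i+1<j\).  Each triple thus corresponds to three
consecutive values of \(p\).  Its linear relation has coefficients
\(1,-2\cos\varphi,1\), which are positive.  When \(\varphi=\pi/2\), every
\(h_a\) is \(\pm1/\sqrt2\), and changing \(p\) by two reverses the sign.
These signs are unchanged for \(\varphi\) close to \(\pi/2\).
\end{proof}

\begin{proposition}\label{prop:conic-flags}
There are real flags
\[
 \Lambda_m=\{x_m=y_m=0\}\subset H_m=\{y_m=0\},\qquad1\leq m\leq2n-2,
\]
such that every choice of \(Z_m\in\{\Lambda_m,H_m\}\) has at least
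\(\gamma_n\prod_me(Z_m)\) simple real marked solutions.
\end{proposition}

\begin{proof}
For \(i<j\), let \(G_{ij}\) be the Schubert cell of lines with
\[
 s_a=0\ \ (a<i),\qquad s_i=u,\qquad s_a=c_au\ \ (i<a<j),\qquad s_j=v,
\]
and with \(s_a\) arbitrary for \(a>j\).  Its dimension is \(2n-1-i-j\).  Put
\(g_{n-1,n}=1\) and otherwise \(g_{ij}=g_{i+1,j}+g_{i,j+1}\), omitting a term
if its cell does not exist.  Pieri's formula gives \(g_{01}=\gamma_n\).

We choose the flags successively so that, on each cell \(G_{ij}\) of dimension
\(m\), every choice of \(Z_1,\ldots,Z_m\) has at least
\(g_{ij}\prod_{k\leq m}e(Z_k)\) simple real marked solutions.  There is
nothing to prove for \(m=0\).  For the \(m\)-th flag, apply Lemma
\ref{lem:signs} with \(S=2n-1-m\), and put
\[
        (y_m,x_m)=\sum_{a=0}^nt^{2a}w_aX_a,
\]
where \(X_0,\ldots,X_n\) are the coordinates of \(\PP^n\) and \(t>0\) is
small.  The determinant of the binary quadric \(y_m\circ\sq|_\ell\) is
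\begin{equation}\label{eq:gram}
        \sum_{a<b}t^{2(a+b)}h_ah_b\det(s_a,s_b)^2.
\end{equation}
At a simple real zero of this determinant the binary quadric is nonzero.  Its
double root is then real, and completing the square shows that we have a
simple solution of the marked equations of \(H_m\).

Fix \(G_{ij}\) with \(i+j=S\).  We show that each previously constructed
solution on \(G_{i+1,j}\) or \(G_{i,j+1}\) produces two solutions on
\(G_{ij}\) for \(H_m\), and four for \(\Lambda_m\).

First take a solution on \(G_{i+1,j}\).  Replace \(s_i=0\) by \(s_i=zu\).  For
\(z\neq0\), the parameter \(z\) and the coordinates of \(G_{i+1,j}\) are
coordinates on an open subset of \(G_{ij}\).  By simplicity, the first \(m-1\)
pairs of marked equations cut out a real analytic arc, parametrized by \(z\),
through the given solution.  On this arc put \(z=t\zeta\).  After division by
\(t^{2(i+j+1)}\), the expression \eqref{eq:gram} becomes
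\[
        h_j(h_i\zeta^2+h_{i+1})+O(t).
\]
Its limit has two simple real nonzero roots.  For \(\Lambda_m\), write the new
mark as \((u,v)=(t^{j-i-1}\xi,1)\).  After division by \(t^{2j}\), the marked
equations \(\sum_at^{2a}w_as_a^2=0\) become
\[
        w_i\zeta^2\xi^2+w_{i+1}\xi^2+w_j+O(t)=0.
\]
Because the triple is positive, the limit prescribes positive values for
\(\zeta^2\xi^2\) and \(\xi^2\).  It has four simple real solutions, all with
\(\zeta\neq0\).

Next take a solution on \(G_{i,j+1}\).  Replace \(s_j=c_ju\) by
\(s_j=c_ju+zv\).  We again obtain coordinates on an open subset of \(G_{ij}\)
and an arc parametrized by \(z=t\zeta\).  After division by
\(t^{2(i+j+1)}\), the expression \eqref{eq:gram} becomes
\[
        h_i(h_j\zeta^2+h_{j+1})+O(t).
\]
For \(\Lambda_m\), write the new mark as \((u,v)=(t^{j+1-i}\xi,1)\), and
divide by \(t^{2j+2}\).  The marked equations become
\[
        w_i\xi^2+w_j\zeta^2+w_{j+1}+O(t)=0.
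\]
By Lemma \ref{lem:signs}, these limits have respectively two and four simple
real solutions, all with \(\zeta\neq0\).

All the rescaled equations are analytic at \(t=0\).  Their simple real
solutions therefore continue to simple real marked solutions on \(G_{ij}\).
Those with the same starting solution have different rescaled coordinates, and
those with different starting solutions have different limits.  Only finitely
many cells, choices, and solutions occur, so one small \(t\) serves for all of
them.  This completes the induction.
\end{proof}

To replace a flag by a hypersurface, we use a plane curve close to a union of
lines.  This is a real version of the classical degeneration by which tangency
to a curve of degree \(d\) breaks into \(d\) line conditions and \(d(d-1)\)
point conditions.

\begin{lemma}\label{lem:curve}
For every \(d\geq1\), there is a real form \(g(Y,X,R)\) of degree \(d\) such
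that \(g(Y,1,0)\) has \(d\) distinct real roots, and the system
\(g=g_Y=0\) has \(d(d-1)\) simple real solutions in the chart \(R=1\).
\end{lemma}

\begin{proof}
Let \(f=\prod_{a=1}^d(Y-aX-a^2R)\), and put
\(g=f+\varepsilon^2R^2f_{YY}\).  The first assertion is clear.  The lines of
\(f\) meet in \(\binom d2\) distinct affine nodes.  At a node with abscissa
\(X_0\), take as coordinates \(p=X-X_0\) and the mean \(q\) of the two linear
factors.  Then \(\partial_Y=\partial_q\) and \(f=U(p,q)(q^2-c^2p^2)\), with
\(c\neq0\) and \(U(0,0)\neq0\).  Rescale \(p\) and \(q\) by \(\varepsilon\).
As \(\varepsilon\to0\), the equations
\(\varepsilon^{-2}g=\varepsilon^{-1}g_Y=0\) tend, up to nonzero factors, to
\[
        q^2-c^2p^2+2=0,\qquad q=0.
\]
Each node thus contributes two simple real solutions for small
\(\varepsilon>0\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conics}]
Start with the flags of Proposition \ref{prop:conic-flags}.  Its conclusion is
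open, so we may take them to be general.  All solution lines then lie in
\(G^\circ\).  For a fixed smooth conic, the flags for which the conic is
tangent to \(H_m\) at a point of \(\Lambda_m\) have codimension two.  By the
dimension count in Lemma \ref{lem:marked}, this happens for none of our
solutions.

Choose a real linear form \(r\) that is nonzero at the images of all the
marks.  Near the \(m\)-th mark, let \(\bar x\) and \(\bar y\) be the functions
\((x_m/r)\circ\sq\) and \((y_m/r)\circ\sq\) on the line, and let a prime
denote differentiation along the line.  By the preceding paragraph,
\(\bar x\neq0\) at a mark for \(H_m\), and \(\bar y'\neq0\) at a mark for
\(\Lambda_m\).

If \(Z_m\) is to have codimension two, take \(Z_m=\Lambda_m\).  If it is to be
a hypersurface of degree \(d\), take \(g\) from Lemma \ref{lem:curve} and put
\[
        Z_m=\{g(y_m/\delta,\ x_m,\ \delta r)=0\}.
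\]
We rewrite its marked equations in two ways, each equivalent to the original
for \(\delta\neq0\).

Near a mark for \(H_m\), introduce an unknown \(Y\) and write
\[
 \bar y=\delta Y,\qquad g=0,\qquad g_Y\bar y'+\delta g_X\bar x'=0,
\]
with \(g\) and its derivatives evaluated at \((Y,\bar x,\delta)\).  At
\(\delta=0\), the middle equation has \(d\) simple real roots \(Y\), because
\(\bar x\neq0\).  At each of them \(g_Y\neq0\), so the other equations reduce
to the marked equations \(\bar y=\bar y'=0\) of \(H_m\).

Near a mark for \(\Lambda_m\), introduce unknowns \(X,Y\) and write
\[
 \bar x=\delta X,\qquad\bar y=\delta^2Y,\qquad g=0,\qquad
 g_Y\bar y'+\delta g_X\bar x'=0,
\]
with \(g\) and its derivatives evaluated at \((Y,X,1)\).  At \(\delta=0\), the
first two equations are the marked equations of \(\Lambda_m\).  Since
\(\bar y'\neq0\), the last two reduce to \(g=g_Y=0\), which has \(d(d-1)\)
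simple real solutions.

Make these substitutions for all hypersurface conditions simultaneously.  In
every case the limiting system has a block triangular, invertible Jacobian.
Its real solutions therefore continue to simple real marked solutions for
small \(\delta>0\).  They are distinct.  Indeed, the limit of \(\bar x\)
distinguishes \(H_m\) from \(\Lambda_m\), and the auxiliary unknowns are
functions of the marked solution.  Summing over the two choices, a
hypersurface of degree \(d\) contributes the factor
\[
        d\,e(H_m)+d(d-1)\,e(\Lambda_m)=2d+4d(d-1)=e(Z_m).
\]
We have thus found \(\gamma_n\prod_me(Z_m)\) simple real marked solutions.

They persist on a Euclidean neighborhood of the data.  For general data in
this neighborhood, Lemma \ref{lem:marked} shows that they are all the marked
solutions, and that their images are all the conics in question.  These conics
are real, and their number is \(2^{-n}\gamma_n\prod_me(Z_m)\).  Since the
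neighborhood is Zariski dense, this is also the general complex count.
Finally, a small real motion of the \(n+1\) hyperplanes is absorbed by a
change of coordinates.
\end{proof}

\end{document}
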